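\documentclass[reqno,10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\KL}{\mathrm{KL}}

\title{Resonances and the failure of periodic KPZ universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A model in the KPZ universality class, when placed on a ring, is expected to converge in the relaxation time scale to the periodic KPZ fixed point. We show that this is false. We couple TASEP to two conserved waves that travel in opposite directions. If the ratio of their speeds is rational, then for every non-zero coupling strength the density field on the ring has no continuous Markov limit. On the other hand, when the range of the coupling is mesoscopic, the same model on the line converges to the KPZ fixed point. For a weakly asymmetric version with fixed range we obtain a dichotomy: the limit is always the stochastic Burgers equation on the line, and it is that equation on the ring if and only if the ratio is irrational. Finally, we show that the KPZ predictions for the sound modes of a generic Hamiltonian anharmonic chain on a ring cannot all hold.
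\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

On the infinite line, the height function of the totally asymmetric simple exclusion process (TASEP) converges to the KPZ fixed point \cite{MQR}. On a ring of size $L$, a different limit appears at times of order $L^{3/2}$, the relaxation time scale. Its one-point distribution was found by Prolhac \cite{Pro} and by Baik and Liu \cite{BL18}, and was studied in detail by Baik, Liu and Silva \cite{BLS}. Its multi-point distributions were computed in \cite{BL19,BLL}. The limit, the periodic KPZ fixed point, is a Markov process. Aggarwal, Corwin and Schmid \cite{ACS} recently realized it through a periodic directed landscape and proved that periodic ASEP converges to it.

These works are motivated by the expectation, stated for example in \cite{BLS}, that the limit is shared by all models of the KPZ class in a periodic domain. Many systems that are assigned to this class have several conservation laws. One-dimensional fluids, for instance, have three. For such systems the assignment rests on the decoupling hypothesis of nonlinear fluctuating hydrodynamics \cite{vB,FSS,Spo}: normal modes with distinct speeds become independent, and each mode whose current contains its own square is a KPZ mode. Rigorous results in this direction for two conservation laws include \cite{CGHSU,CGMO}.

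In this paper we show that the behavior of a model on the line does not determine its behavior on a ring, and that decoupling fails there. On the line, two waves with different speeds meet once. On a ring, they meet about $L^{1/2}$ times during the relaxation time. If three speeds are commensurable, the effects of these collisions add up. A long equilibrium wave has amplitude $L^{-1/2}$ and wave number $L^{-1}$, so the resulting interaction has rate $L^{-3/2}$, which is precisely the KPZ rate. For deterministic periodic waves of small amplitude, such resonances were discovered by Majda and Rosales \cite{MR,MRS}. To our knowledge, their effect on KPZ limits has not been considered.

\subsection{The model}

There are three lanes $j=0,1,2$. Each is a copy of $\Z$ (the line) or of $\Z/L\Z$ (the ring). We set $s^j_y=1$ if the site $y$ of lane $j$ is occupied and $s^j_y=-1$ otherwise. The lanes are conveyor belts: at time $t$ this site is at the position $y+v_jt$, where
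\[
v_0=0,\qquad v_1=1,\qquad v_2=-\omega,\qquad \omega>0 .
\]
We write $j',j''$ for the two lanes other than $j$.

Fix a smooth, compactly supported $K\ge0$ with $\sum_{y\in\Z}K(x-y)=1$. For an integer $\ell\ge1$, the \emph{range}, set $K_\ell(x)=\ell^{-1}K(x/\ell)$ and $J_\ell(x)=\int_{-1/2}^{1/2}K_\ell(x+z)dz$. On the ring these functions are periodized. Each of them has integral $1$, and its integer translates add up to $1$. Define
\begin{equation}\label{eq:E}
S^j(x,t)=\sum_yJ_\ell(x-y-v_jt)s^j_y,\qquad
E^j_y(t)=\int K_\ell\big(x-y-\tfrac12-v_jt\big)S^{j'}(x,t)S^{j''}(x,t)\,dx .
\end{equation}
Thus $E^j_y\in[-1,1]$ is a local average of the product of the other two lanes.

Let $0\le q\le1$ and $0<g\le1/2$. Subject to exclusion, a particle in lane $j$ jumps
\[
\text{from $y$ to $y+1$ at rate }1+gE^j_y(t),\qquad\text{from $y+1$ to $y$ at rate }q_j,
\]
where $q_0=q$ and $q_1=q_2=1$. For $q=0$, lane $0$ is a TASEP whose rates are locally perturbed by at most $g$. The uniform measure $\mu$ on all spins is invariant (Lemma~\ref{lem:inv}), and we always start from it.

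If the spins of lane $j$ are independent with mean $m_j$, their mean current is
\[
v_jm_j+\tfrac12(1-m_j^2)(1-q_j+gm_{j'}m_{j''}).
\]
At $m=0$ the three speeds are distinct. For $q<1$, the rules of \cite{Spo} therefore classify lane $0$ as a KPZ mode and the other two lanes as diffusive modes, and they discard the terms $gm_{j'}m_{j''}$.

\subsection{Relaxation time limit}

On the ring, consider the Fourier modes
\[
\phi^j_k(t)=L^{-1/2}\sum_ye^{-2\pi iky/L}s^j_y(t),\qquad k\in\Z .
\]

\begin{thm}[No Markov limit on the ring]\label{thm:ring}
Let $\omega$ be rational. The parameters $q,g,\ell$ may depend on $L$, provided that $g^2L\to\infty$ and $\ell/L\to0$. Then no subsequence of the processes
\[
\tau\mapsto\big(\phi^0_k(\tau L^{3/2}/g)\big)_{k\in\Z}
\]
converges in finite-dimensional distributions to a stochastically continuous Markov process.
\end{thm}

The spatial derivative of the periodic KPZ fixed point is such a process, for any choice of the non-universal constants. Hence the theorem rules out this limit. It applies in particular to $q=0$, $\ell=1$ and any fixed $g>0$, that is, to an arbitrarily weak finite-range perturbation of periodic TASEP. The proof also applies if the conserved quantities $\phi^1_0,\phi^2_0$ are added to the state. So the failure is not caused by random constants.

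\subsection{The infinite line}

On the line, $L$ is only a scaling parameter. Let $h(x,t)$ be the height function of lane $0$. It satisfies $h(0,0)=0$ and $h(x,t)-h(x-1,t)=-s^0_x(t)$, and it increases by $2$ when a particle jumps from $x$ to $x+1$.

\begin{thm}[KPZ fixed point on the line]\label{thm:line}
Fix $\omega$ and $g$, and let $q=0$ and $L^{0.97}\le\ell\le L$. Then $h$ can be coupled with the height function $h^0$ of stationary TASEP of density $1/2$ so that, for all fixed $x\in\R$ and $\tau>0$,
\[
\P\Big(\big|h(\lfloor xL\rfloor,\tau L^{3/2})-h^0(\lfloor xL\rfloor,\tau L^{3/2})\big|>L^{0.49}\Big)\to0 .
\]
\end{thm}

Height fluctuations at this scale are of order $L^{1/2}$. Together with \cite{MQR}, the two theorems give the following counterexample.

\begin{cor}
Let $\omega=1$, $q=0$, $\ell=\lceil L^{0.97}\rceil$, and fix $g$. In the scale $(L^{3/2},L,L^{1/2})$ for time, space and height, the model on the line converges in finite-dimensional distributions to the KPZ fixed point with Brownian initial data. The same model on the ring of size $L$ does not converge to the periodic KPZ fixed point.
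\end{cor}

\subsection{Weak asymmetry}

Under weak asymmetry we can keep the range fixed, and we can also exhibit the term that survives on the ring. Let
\begin{equation}\label{eq:weak}
q=1-\lambda L^{-1/2},\qquad g=\gamma L^{-1/2},\qquad
u^{j,L}_\tau(F)=L^{-1/2}\sum_yF(y/L)s^j_y(\tau L^2),
\end{equation}
where $\lambda,\gamma>0$ and $\ell$ are fixed. The expected limit of $u^{0,L}$ is the derivative of the KPZ equation, namely the stochastic Burgers equation
\begin{equation}\label{eq:SBE}
\partial_\tau u=\partial_x^2u+\tfrac\lambda2\partial_x(u^2)+\sqrt2\,\partial_x\xi .
\end{equation}

We use stationary energy solutions \cite{GJ,GP}. Each $u_\tau$ is a white noise. The limit
\[
\mathcal A_\tau(F)=\lim_{\delta\to0}\int_0^\tau\!\!\int F'(x)\,u_\sigma\big(\delta^{-1}1_{(x,x+\delta]}\big)^2dx\,d\sigma
\]
exists in $L^2$ and has zero quadratic variation. The process
\[
u_\tau(F)-u_0(F)-\int_0^\tau u_\sigma(F'')d\sigma+\tfrac\lambda2\mathcal A_\tau(F)
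\]
is a continuous martingale with bracket $2\tau\|F'\|^2_{L^2}$. Finally, the time reversal has the same properties with $-\lambda$ in place of $\lambda$. By \cite{GP}, on the line and on the circle, such a solution is unique in law and equals the derivative of the Hopf--Cole solution of the KPZ equation.

For $k\ne0$, define the \emph{resonant product}
\begin{equation}\label{eq:R}
R^j_k=\phi^{j'}_{m'}\phi^{j''}_{m''}\quad\text{if the integers $m',m''$ solve}\quad m'+m''=k,\quad m'v_{j'}+m''v_{j''}=kv_j .
\end{equation}
There is at most one solution, and we set $R^j_k=0$ if there is none. If $\omega$ is irrational, every $R^j_k$ vanishes. For fields $u^j$ on the circle, we define $R^j_k$ in the same way from their Fourier coefficients and put $R^j(x)=\sum_{k\neq0}R^j_ke^{2\pi ikx}$. For example, if $\omega=1$, then $R^0(x)=\int_0^1u^1(x-z)u^2(x+z)dz$ up to a constant.

\begin{thm}[Dichotomy for weak asymmetry]\label{thm:weak}
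Assume \eqref{eq:weak}.
\begin{enumerate}[(a)]
\item On the line for every $\omega$, and on the ring for irrational $\omega$, the field $u^{0,L}$ converges in law to the stationary solution of \eqref{eq:SBE}.
\item On the ring with rational $\omega$, the triple $(u^{0,L},u^{1,L},u^{2,L})$ is tight. Every limit point solves
\begin{equation}\label{eq:res}
\partial_\tau u^j=\partial_x^2u^j+1_{j=0}\,\tfrac\lambda2\partial_x(u^0)^2-\tfrac\gamma2\partial_xR^j+\sqrt2\,\partial_x\xi^j,\qquad j=0,1,2,
\end{equation}
with independent white noises $\xi^j$. Its component $u^0$ is not a solution of \eqref{eq:SBE}.
\end{enumerate}
\end{thm}

\subsection{Anharmonic chains}

In our model the resonance is a choice of parameters. In a fluid it is forced by symmetry, because the speeds are $-c,0,c$. Consider the Hamiltonian chain
\[
\dot r_y=p_{y+1}-p_y,\qquad \dot p_y=V'(r_y)-V'(r_{y-1}),\qquad y\in\Z/L\Z,
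\]
where $V$ is a polynomial of even degree with positive leading coefficient. Set $e_y=p_y^2/2+V(r_y)$. We start from the Gibbs measure, with density proportional to $\prod_ye^{-\beta(e_y+Pr_y)}$.

Regard the pressure $P$ as a function of the mean stretch and the mean internal energy. The speed of sound is given by $c^2=-\partial_rP+P\partial_eP$. The sound modes $\psi^\pm_y$ and the heat mode $\psi^0_y$ are the centered positive multiples of
\[
(\partial_rP)r_y+(\partial_eP)e_y\pm cp_y\qquad\text{and}\qquad e_y+Pr_y
\]
that have variance one. They are orthogonal, and their speeds are $\pm c$ and $0$ \cite{Spo}. With $t=\tau L^{3/2}$, set
\[
Z^\pm(\tau)=L^{-1/2}\sum_ye^{-2\pi i(y\mp ct)/L}\psi^\pm_y(t),\qquad Z^0(\tau)=L^{-1/2}\sum_ye^{4\pi iy/L}\psi^0_y(t).
\]
The KPZ picture on the ring makes the following three predictions.
\begin{enumerate}[(i)]
\item For some $\alpha>1/2$ and $C$, each of the three modes satisfies $\E|Z(\tau)-Z(0)|^2\le C\tau^{2\alpha}$ for all $L$ and $\tau\le1$. The predicted value is $\alpha=2/3$.
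\item For each $\tau$, $\E|Z^0(\tau)-Z^0(0)|^2\to0$. The predicted relaxation time of the heat mode is $L^{5/3}$.
\item The pair $(Z^+,Z^-)$ converges in finite-dimensional distributions to two independent processes whose covariances decay at large times. This would hold for two independent periodic KPZ fixed points.
\end{enumerate}

\begin{thm}[Anharmonic chains]\label{thm:chain}
Suppose that $\partial c/\partial\beta\neq0$ at constant pressure. If {\rm(i)} holds, then there are $G\ne0$ and $\delta>0$ such that
\begin{equation}\label{eq:three}
\E\big[Z^+(\tau)Z^-(0)Z^0(0)\big]=-2\pi iG\tau+O(\tau^{1+\delta})+o(1),\qquad 0\le\tau\le1,
\end{equation}
as $L\to\infty$, with the $O$ term uniform in $L$. Consequently {\rm(i)}, {\rm(ii)} and {\rm(iii)} cannot all hold.
\end{thm}

Physically, the temperature fluctuations form a frozen grating that reflects one sound wave into the other.

\subsection{Scope of the results}

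Our models have three conservation laws, and nothing here contradicts periodic universality for a single one. The negative results concern the stationary process at several times. They do not concern the one-point distribution for step initial data. When $q$, $g$ and $\ell$ are all fixed, we prove the failure on the ring, but convergence on the line remains a prediction. We do not identify the limit that replaces the periodic KPZ fixed point, and we do not prove uniqueness for \eqref{eq:res}. Theorem~\ref{thm:chain} does not decide which of the three predictions fails; we expect that it is (iii).

\subsection{Organization of the paper}

Section~\ref{sec:stat} contains estimates for the stationary process. In Section~\ref{sec:avg} we show that only the resonant part of the coupling survives time averaging. Theorems~\ref{thm:ring}, \ref{thm:line}, \ref{thm:weak} and \ref{thm:chain} are proved in Sections~\ref{sec:ring}, \ref{sec:line}, \ref{sec:weak} and \ref{sec:chain}, respectively.

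\section{Stationary estimates}\label{sec:stat}

We state the results of this section for a ring of size $M$, with constants that do not depend on $M,q,g,\ell$. On the line we use them only for functions of finitely many spins, and they then follow by letting $M\to\infty$.

Let $\cL_t$ be the generator at time $t$. Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ be the inner product and norm of $L^2(\mu)$. We have $\cL_ts^j_y=2(I^j_{y-1}-I^j_y)$, where the particle current $I^j_y$ is given by
\begin{equation}\label{eq:I}
4I^j_y=(1-q_j+gE^j_y)(1-s^j_ys^j_{y+1})+(1+q_j+gE^j_y)(s^j_y-s^j_{y+1}).
\end{equation}
We will often use that
\begin{equation}\label{eq:convex}
E^j_y(t)=\sum_{a,b}e^j_t(a,b)\,s^{j'}_{y+a}s^{j''}_{y+b},\qquad e^j_t\ge0,\qquad\sum_{a,b}e^j_t(a,b)=1 .
\end{equation}

\begin{lem}\label{lem:inv}
The measure $\mu$ is invariant under every $\cL_t$. The adjoint $\cL_t^*$ is obtained by interchanging the left and right jump rates on each bond.
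\end{lem}

\begin{proof}
The rates on a bond do not depend on the lane of that bond. Hence the adjoint is the generator with interchanged rates, plus multiplication by
\[
\tfrac12\sum_{j,y}(1-q_j+gE^j_y)(s^j_{y+1}-s^j_y).
\]
The constant terms telescope. Since $\partial_xS^j=\sum_y(s^j_{y+1}-s^j_y)K_\ell(x-y-\frac12-v_jt)$, what remains is $\frac g2\int\partial_x(S^0S^1S^2)dx=0$.
\end{proof}

Let $f^{j,y}$ denote $f$ with the spins $s^j_y$ and $s^j_{y+1}$ exchanged. For $T>0$, set
\[
\cE(f)=\sum_{j,y}\|f^{j,y}-f\|^2,\qquad \|F\|_T=\sup\big\{|\langle F,f\rangle|:\ \cE(f)+T^{-1}\|f\|^2\le1\big\}.
\]
The Dynkin martingale of a time-dependent function $f_t$ has variance at most $C\int\cE(f_t)dt$. The next bound is the usual forward--backward martingale estimate; see \cite{KLO}.

\begin{lem}\label{lem:KV}
If $F_t$ is smooth in $t$ and $I$ is an interval of length at most $T$, then
\[
\E\Big|\int_IF_t(s(t))dt\Big|^2\le CT\sup_t\|F_t\|_T^2 .
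\]
\end{lem}

\begin{proof}
The operator $\mathcal S_t=(\cL_t+\cL_t^*)/2$ exchanges neighboring spins at rates between $1/4$ and $5/4$. Hence $f_t=(T^{-1}-\mathcal S_t)^{-1}F_t$ satisfies $\cE(f_t)+T^{-1}\|f_t\|^2\le C\|F_t\|_T^2$. Write $F_t=T^{-1}f_t-\mathcal S_tf_t$. The first term is bounded by the Cauchy--Schwarz inequality. For the second, $-2\int_I\mathcal S_tf_tdt$ is the sum of the Dynkin martingales of $f_t$ for the process and for its time reversal, because the boundary terms and the terms $\partial_tf_t$ cancel.
\end{proof}

For a set $A$ of sites of the three lanes, let $s_A$ be the product of their spins. Let $A+y$ be the translate of $A$ in all lanes.

\begin{lem}\label{lem:static}
\begin{enumerate}[(a)]
\item If the function $c_y$ does not depend on $s^j_y$ and $s^j_{y+1}$, then $\|\sum_yc_y(s^j_y-s^j_{y+1})\|_T^2\le\sum_y\|c_y\|^2$.
\item Let $2\le|A|\le5$ and $T\le CM^2$. Let $c_y$ be numbers with $|c_y|\le1$, at most $n$ of which are non-zero. Then $\|\sum_yc_ys_{A+y}\|_T^2\le Cn\sqrt T$. If $|A|\ge3$, it is also at most $Cn\log(2+T)$.
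\end{enumerate}
\end{lem}

\begin{proof}
For (a), use $\langle c_y(s^j_y-s^j_{y+1}),f\rangle=\frac12\langle c_y(s^j_y-s^j_{y+1}),f-f^{j,y}\rangle$ and the Cauchy--Schwarz inequality.

For (b), let $P_t$ be the semigroup of three independent symmetric exclusion processes with Dirichlet form $\cE$. Then $\|F\|_T^2=\int_0^\infty e^{-t/T}\langle F,P_tF\rangle dt$. Moreover $\langle P_ts_A,s_{A'}\rangle=\P(A_t=A')$, where $A_t$ is the exclusion process started from $A$. Liggett's correlation inequality \cite[Proposition VIII.1.7]{Lig} gives
\[
\P(A_t=A+y)\le\prod_{a\in A}\P(a+y\in A_t).
\]
Each factor is at most $C((1+t)^{-1/2}+M^{-1})$, and the sum of any one factor over $y$ is at most $|A|$. Hence $F=\sum c_ys_{A+y}$ satisfies $\langle F,P_tF\rangle\le Cn((1+t)^{-1/2}+M^{-1})^{|A|-1}$. Integrating in $t$ gives the result.
\end{proof}

\section{Resonant averaging}\label{sec:avg}

Fix a lane $j$ and a smooth test function $F$, which is $1$-periodic on the ring and compactly supported on the line. Constants may depend on $F$ and $\omega$. We assume $\ell\le L$ on the ring, and that $\ell$ is fixed on the line.

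Let $\Phi=L^{-1/2}\sum_yF(y/L)s^j_y$ and $f_y=L\big(F(\frac{y+1}L)-F(\frac yL)\big)$. Since $\sum_yf_y=0$, \eqref{eq:I} gives
\begin{equation}\label{eq:dec}
\cL_t\Phi=\frac1{2L}\Big[(1+q_j)\cD-(1-q_j)\cN+gB_t+g\cC_t\Big].
\end{equation}
Here $\cD,\cN,B_t,\cC_t$ are the sums $L^{-1/2}\sum_yf_y(\cdots)$ with respective summands
\[
s^j_y-s^j_{y+1},\qquad s^j_ys^j_{y+1},\qquad E^j_y(t),\qquad E^j_y(t)\big(s^j_y-s^j_{y+1}-s^j_ys^j_{y+1}\big).
\]
By \eqref{eq:convex} and Lemma~\ref{lem:static}, for $T\le CL^2$,
\begin{equation}\label{eq:apriori}
\|\cD\|_T^2\le C,\qquad \|\cN\|_T^2+\|B_t\|_T^2+\|\cC_t\|_T^2\le C\sqrt T,\qquad\|\cC_t\|^2_T\le C\log(2+T).
\end{equation}
Also $\cE(\Phi)\le CL^{-2}$.

The term to be understood is $B_t$. We compare it with its average over the motion of the belts, with the spins held fixed:
\[
\bar B_t=\frac1N\int_0^NB_{t+\sigma}\,d\sigma .
\]
On the line we take $N=L^{5/4}$. On the ring we take $N=AL$ with a fixed $A\ge1$.

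Set $d'=v_{j'}-v_j$ and $d''=v_{j''}-v_j$, so that $d'\ne d''$. In the frame of lane $j$,
\begin{equation}\label{eq:kernel}
B_t=L^{-1/2}\sum_{y',y''}s^{j'}_{y'}s^{j''}_{y''}\int\kappa(x)\Pi_t(x;y',y'')dx,
\end{equation}
where
\[
\kappa(x)=\sum_yf_yK_\ell(x-y-\tfrac12),\qquad\Pi_t(x;y',y'')=J_\ell(x-y'-d't)\,J_\ell(x-y''-d''t).
\]
Since the translates of $K_\ell$ add up to $1$, we have $|\kappa|\le C$, $|\kappa'|\le C/L$ and $\kappa(x)=F'(x/L)+O(\ell/L)$. Since $d'\ne d''$,
\begin{equation}\label{eq:cross}
\int_0^N\!\!\int\Pi_{t+\sigma}\,dx\,d\sigma\le C\ \text{ on the line},\qquad\int_0^N\!\!\int\Pi_{t+\sigma}\,dx\,d\sigma\le CA\ \text{ on the ring}.
\end{equation}

\subsection{Replacement by the average}

\begin{prop}\label{prop:avg}
If $L\le T\le CL^2$ and $t\le T$, then
\[
\E\Big|\int_0^t(B_\sigma-\bar B_\sigma)(s(\sigma))\,d\sigma\Big|^2\le C\big(N+T(N/L)^2\log L\big).
\]
On the ring, the constant depends on $A$.
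\end{prop}

\begin{proof}
Define the corrector
\[
W_t=-\int_0^N\Big(1-\frac\sigma N\Big)B_{t+\sigma}\,d\sigma=L^{-1/2}\sum_{y',y''}w(y',y'')s^{j'}_{y'}s^{j''}_{y''}.
\]
It satisfies $\partial_tW_t=B_t-\bar B_t$. By Dynkin's formula, the integral in the statement equals $W_t-W_0-\int_0^t\cL_\sigma W_\sigma d\sigma$ minus a martingale.

\emph{The kernel.} The function $y\mapsto w(y,y+r)$ is non-zero for $O(N)$ values of $r$, and for each of them it is supported on $O(L)$ sites. Translating both arguments of $w$ amounts to translating $\kappa$. Hence \eqref{eq:cross} gives
\begin{equation}\label{eq:w1}
|w|\le C,\qquad|w(y'+1,y''+1)-w(y',y'')|\le C/L .
\end{equation}
Now let $y''$ be real. We have $(\partial_\sigma+d'\partial_x)\Pi_{t+\sigma}=(d''-d')\partial_{y''}\Pi_{t+\sigma}$. Integrating by parts in $\sigma$ and $x$, and using $N\ge L$, we get
\[
|\partial_{y''}w|\le C\int\Pi_t\,dx+\frac CL\int_0^N\!\!\int\Pi_{t+\sigma}\,dx\,d\sigma .
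\]
The right side depends on $y',y''$ only through $r=y''-y'$. Its integral over $r$ is $C+CN/L$. The same argument applies to $y'$. Thus the discrete gradients in the two variables satisfy
\begin{equation}\label{eq:w2}
\sum_r\sup_y\big(|\nabla'w|+|\nabla''w|\big)(y,y+r)\le CN/L .
\end{equation}
It follows that $\|W_t\|^2\le CN$ and $\cE(W_t)\le C(N/L)^2$. This bounds the boundary terms and the martingale.

\emph{The drift.} We have
\[
\cL_tW_t=2L^{-1/2}\sum_r\sum_y\nabla'w(y,y+r)\,I^{j'}_y\,s^{j''}_{y+r}+\big(\text{the same with $j'$ and $j''$ interchanged}\big).
\]
Insert \eqref{eq:I} and \eqref{eq:convex}. Four kinds of terms arise.
\begin{itemize}
\item The constant $1-q_{j'}$ contributes zero, because $\sum_{y'}\nabla'w(y',y'')=0$.
\item The terms with the factor $s^{j'}_y-s^{j'}_{y+1}$ are covered by Lemma~\ref{lem:static}(a).
\item The terms with the factor $s^{j'}_ys^{j'}_{y+1}$ are monomials of degree $3$ or $5$.
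\item The terms $gE^{j'}_ys^{j''}_{y+r}$ are monomials of degree $3$, unless their two spins in lane $j''$ coincide. In that case a single spin of lane $j$ is left.
\end{itemize}
Let $H_t$ be the sum of all terms of degree one. By Lemma~\ref{lem:static}, \eqref{eq:w2} and the triangle inequality,
\[
\|\cL_tW_t-H_t\|_T^2\le C(N/L)^2\log L .
\]

The terms of degree one nearly cancel. The coefficient of $s^j_z$ in $H_t$ is $\langle W_t,\cL_t^*s^j_z\rangle$. By Lemma~\ref{lem:inv} and \eqref{eq:I}, it equals
\[
\tfrac g2\langle W_t,E^j_z-E^j_{z-1}\rangle=\tfrac g2L^{-1/2}\sum_{a,b}e^j_t(a,b)\big[w(z+a,z+b)-w(z+a-1,z+b-1)\big].
\]
For each $a,b$, the bracket is $O(1/L)$ by \eqref{eq:w1}, and it is supported on $O(L)$ values of $z$. Hence $\|H_t\|\le C/L$, and the time integral of $H$ has second moment at most $CT^2/L^2\le CT$. Lemma~\ref{lem:KV} bounds the rest of the drift.
\end{proof}

\subsection{Evaluation of the average}

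\begin{lem}\label{lem:bar}
On the line, $\|\bar B_t\|^2\le C/N$. On the ring, for $F(x)=e^{-2\pi ikx}$ with $k\ne0$,
\[
\big\|L^{1/2}\bar B_t+2\pi ikR^j_k\big\|\le C(A^{-1}+\ell/L),
\]
where $C$ does not depend on $A$.
\end{lem}

\begin{proof}
Write $L^{1/2}\bar B_t=\sum\bar b(y',y'')s^{j'}_{y'}s^{j''}_{y''}$. The norm of this sum is the $\ell^2$ norm of $\bar b$. On the line, \eqref{eq:cross} shows that $\bar b=O(1/N)$, and $\bar b$ has $O(LN)$ non-zero entries. This proves the first claim.

On the ring, replace $\kappa(x)$ by $-2\pi ike^{-2\pi ikx/L}$. By \eqref{eq:cross}, each of the $L^2$ entries of $\bar b$ changes by $O(\ell/L^2)$, so the error has norm $O(\ell/L)$. Expanding $J_\ell$ in Fourier series, we then find
\[
\bar b(y',y'')=-2\pi ik\iint J_\ell(x'-y')J_\ell(x''-y'')\Psi(x',x'')\,dx'dx'',
\]
where
\[
\Psi=\frac1L\sum_{m'+m''=k}a_{m'}e^{-2\pi i(m'x'+m''x'')/L},\qquad a_{m'}=\frac1N\int_t^{t+N}e^{-2\pi i(m'd'+m''d'')\sigma/L}d\sigma .
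\]
The equation $m'd'+m''d''=0$ is the resonance condition in \eqref{eq:R}. If it has a solution, that term has $a_{m'}=1$ and contributes $-2\pi ikR^j_k(1+O(\ell/L))$.

For the other terms, $|a_{m'}|\le C/(A|m'd'+m''d''|)$. The numbers $m'd'+m''d''$ form an arithmetic progression with step $d'-d''\ne0$. Hence this part of $\Psi$ has norm at most $C/A$ in $L^2([0,L]^2)$. Since $\int J_\ell=\sum_yJ_\ell(x-y)=1$, the Cauchy--Schwarz inequality bounds its contribution to $\bar b$ in $\ell^2$ by $C/A$.
\end{proof}

\begin{cor}\label{cor:avg}
On the ring, let $\ell/L\to0$, $\liminf g^2L>0$, $F(x)=e^{-2\pi ikx}$ and $T=\tau_0L^{3/2}/g$ with $\tau_0$ fixed. Then, uniformly for $t\le T$,
\[
\frac g{2L}\int_0^tB_\sigma\,d\sigma+\frac{i\pi kg}{L^{3/2}}\int_0^tR^j_k(\sigma)\,d\sigma\to0\qquad\text{in $L^2$}.
\]
On the line, under \eqref{eq:weak}, $\frac g{2L}\int_0^{\tau L^2}B_\sigma d\sigma\to0$ in $L^2$.
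\end{cor}

\begin{proof}
On the ring, the second moment is at most $C_Ag^2TL^{-2}\log L+C(A^{-1}+\ell/L)^2$, and $g^2T\le\tau_0L^{3/2}$. Let $L\to\infty$ and then $A\to\infty$. On the line, it is at most $CL^{-3}(L^{5/2}\log L+L^4/N)=O(L^{-1/4})$.
\end{proof}

\section{Relaxation time limit}\label{sec:ring}

We prove Theorem~\ref{thm:ring}. Write $\omega=a/b$ with positive integers $a,b$. Then
\[
R^1_a=\phi^0_{a+b}\overline{\phi^2_b},\qquad R^2_b=\phi^0_{a+b}\overline{\phi^1_a}.
\]
With $t=\tau L^{3/2}/g$, set
\[
X^L(\tau)=\big(\phi^0_k(t)\big)_{k\in\Z},\qquad Y^L(\tau)=\big(a^{-1/2}\phi^1_a(t),\ b^{-1/2}\overline{\phi^2_b(t)}\big).
\]
Suppose that, along a subsequence, $X^L$ converges in finite-dimensional distributions to a stochastically continuous process $X$. We show that $X$ is not Markov.

\subsection{The equation for the waves}

\begin{lem}\label{lem:ode}
The process $X$ is a marginal of a stationary process $(X(\tau),Y(\tau))_{\tau\in\R}$ that satisfies
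\begin{equation}\label{eq:ode}
\frac{dY}{d\tau}=\begin{pmatrix}0&\chi(\tau)\\ \overline{\chi(\tau)}&0\end{pmatrix}Y,\qquad\chi=-i\pi\sqrt{ab}\,X_{a+b}.
\end{equation}
The variables $X(0),Y_1(0),Y_2(0)$ are independent. The last two, and also $X_{a+b}(0)$, are non-degenerate rotation-invariant complex Gaussians.
\end{lem}

\begin{proof}
Apply \eqref{eq:dec} to $\phi^1_a$ and $\phi^2_b$ up to time $T=\tau_0L^{3/2}/g$. The term $\cN$ is absent because $q_1=q_2=1$. By Lemma~\ref{lem:KV} and \eqref{eq:apriori}, the martingale and the terms $\cD$ and $\cC$ have second moment at most $CTL^{-2}(1+g^2\log L)$. This tends to zero because $g^2L\to\infty$. Corollary~\ref{cor:avg} now shows that $(X^L,Y^L)$ satisfies the integral form of \eqref{eq:ode}, with an error that tends to zero in $L^2$ uniformly for $\tau\le\tau_0$.

At each time the spins are independent signs, so all moments of the modes are bounded uniformly in $L$. In particular,
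\[
\E|Y^L(\tau)-Y^L(\tau')|^2\le C|\tau-\tau'|^2+o(1).
\]
Along a further subsequence, $(X^L,Y^L)$ therefore converges jointly in finite-dimensional distributions, and the moments converge too.

By dominated convergence, $\int_0^{\tau_0}\E|X^L_{a+b}(\tau)-X^L_{a+b}(\delta\lfloor\tau/\delta\rfloor)|^2d\tau$ converges to the same expression for $X$. By stochastic continuity, that expression tends to zero with $\delta$. So the integrals can be approximated by Riemann sums, and the limit satisfies \eqref{eq:ode}.

The generator is periodic in time with period $bL$. By Lemma~\ref{lem:KV} and \eqref{eq:apriori}, the change of any mode over a time at most $bL$ has second moment $O(L^{-1/2})$. Hence the limit is stationary, and it extends to $\tau\in\R$. The last assertion is the central limit theorem.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{thm:ring}}

Let $U_\tau$ be the fundamental solution of \eqref{eq:ode}, so that $Y(\tau)=U_\tau Y(0)$. It belongs to $SU(1,1)$ and is determined by the values of $X$ between the times $0$ and $\tau$. Products of such matrices driven by a Markov process should grow exponentially, and this is incompatible with the stationarity of $Y$. We make this precise with Ledrappier's entropy argument \cite{Led}, which is short in the present setting.

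The matrix $U_\tau$ acts on $\zeta=Y_2/Y_1$ by a M\"obius transformation that preserves the unit circle. Almost surely $|\zeta(\tau)|\ne1$. Let $m_\tau$ be the harmonic measure of the circle seen from $\zeta(\tau)$, whether this point is inside or outside. By conformal invariance,
\begin{equation}\label{eq:equiv}
m_\tau=(U_\tau)_*m_0 .
\end{equation}
Let $\nu$ be the uniform measure on the circle. The law of $\zeta(0)$ is rotation invariant, so $\E m_0=\nu$. We have $dm_0/d\nu\le(1+|\zeta(0)|)/|1-|\zeta(0)||$, and $|\zeta(0)|$ has a bounded density. Hence the relative entropy satisfies $\E\,\KL(m_0\|\nu)<\infty$.

For a $\sigma$-field $\cG$, define $\mathcal H(\cG)=\E\,\KL(m_0\,\|\,\E[m_0|\cG])$. For $\cG\subset\cG'$, the chain rule gives
\begin{equation}\label{eq:chain}
\mathcal H(\cG)=\mathcal H(\cG')+\E\,\KL\big(\E[m_0|\cG']\,\|\,\E[m_0|\cG]\big).
\end{equation}
Taking $\cG$ trivial, we see that all these quantities are finite.

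Let $\cF_{\le\tau}$ and $\cF_{\ge\tau}$ be the completed $\sigma$-fields generated by $X$ before and after time $\tau$. For $\tau>0$, the matrix $U_\tau$ is $\cF_{\le\tau}$-measurable, so \eqref{eq:equiv} gives $\E[m_\tau|\cF_{\le\tau}]=(U_\tau)_*\E[m_0|\cF_{\le\tau}]$. Relative entropy is invariant under bijections. Using this and then stationarity,
\[
\mathcal H(\cF_{\le\tau})=\E\,\KL\big(m_\tau\,\|\,\E[m_\tau|\cF_{\le\tau}]\big)=\mathcal H(\cF_{\le0}).
\]
By \eqref{eq:chain}, $\E[m_0|\cF_{\le\tau}]=\E[m_0|\cF_{\le0}]$ for every $\tau>0$. Letting $\tau\to\infty$, we find that $\E[m_0|X]$ is $\cF_{\le0}$-measurable. The same argument with time reversed shows that it is $\cF_{\ge0}$-measurable.

Suppose now that $X$ is Markov. Then $\cF_{\le0}$ and $\cF_{\ge0}$ are conditionally independent given $X(0)$, so a variable that is measurable with respect to both is a function of $X(0)$. Since $Y(0)$ is independent of $X(0)$,
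\[
\E[m_0|X]=\E[m_0|X(0)]=\nu .
\]
By stationarity, $\E[m_\tau|X]=\nu$ as well, and \eqref{eq:equiv} gives $(U_\tau)_*\nu=\nu$. A matrix in $SU(1,1)$ that preserves $\nu$ is diagonal. By continuity, almost surely $U_\tau$ is diagonal for all $\tau$. Then \eqref{eq:ode} forces $\chi(\tau)=0$ for almost every $\tau$. This is impossible, because $X_{a+b}(\tau)$ is a non-degenerate Gaussian. \qed

\section{The infinite line}\label{sec:line}

We prove Theorem~\ref{thm:line}. Set
\[
T=L^{3/2},\qquad D=L^{3/4},\qquad\Delta=\lceil L^{1.08}\rceil .
\]
All positions, levels and times in this section are $O(T)$. We write $\mathsf a\lesssim\mathsf b$ if, for every $\epsilon>0$, the bound $\mathsf a\le L^\epsilon\mathsf b$ holds simultaneously for all these arguments, outside an event whose probability is smaller than any power of $L$.

\subsection{Estimates on the perturbation}

\begin{lem}\label{lem:field}
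We have $|E^j_x(t)|\lesssim\ell^{-1}$ and $|E^0_x(t)-E^0_{x'}(t)|\lesssim|x-x'|\ell^{-2}$. For $t\in\Delta\Z$ and $0\le t'\le\Delta$,
\[
\Big|\int_t^{t+t'}E^0_x(\sigma)d\sigma\Big|\lesssim(\Delta/\ell)^{1/2}+\Delta^2\ell^{-5/2}.
\]
\end{lem}

\begin{proof}
Let $\hat S^j(x,t)=\sum_yJ_\ell(x-y)s^j_y(t)$. By stationarity, Hoeffding's inequality and a union bound over a grid of polynomially small mesh,
\[
|\hat S^j|\lesssim\ell^{-1/2},\qquad|\partial_x\hat S^j|\lesssim\ell^{-3/2}.
\]
This gives the first two bounds.

For $j=1,2$, the drift of $\hat S^j(x,\cdot)$ is $2\sum_y(J_\ell(x-y-1)-J_\ell(x-y))I^j_y$. In \eqref{eq:I}, the terms containing $E^j_y$ contribute $\lesssim\ell^{-2}$. The remaining term is $O(\ell^{-2})$ after summation by parts. The martingale has jumps $O(\ell^{-2})$, and its bracket over a time $\Delta$ is $O(\Delta\ell^{-3})$. Since $\Delta\ge\ell$, Bernstein's inequality for martingales gives
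\[
|\hat S^j(x,t+t')-\hat S^j(x,t)|\lesssim\Delta\ell^{-2}.
\]
Freezing the spins at time $t$ therefore changes the integral in the statement by $\lesssim\Delta^2\ell^{-5/2}$.

With frozen spins, the integral is $\sum_yc_ys^1_y(t)$. The coefficients depend only on lane $2$ at time $t$, and $O(\Delta)$ of them are non-zero. Since $\int J_\ell=1$, they satisfy $|c_y|\le\sup|\hat S^2|\lesssim\ell^{-1/2}$. Hoeffding's inequality, applied conditionally on lane $2$, bounds the sum by $\lesssim(\Delta/\ell)^{1/2}$.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{thm:line}}

A cell is a pair $(x,n)$ with $n\equiv x\pmod2$. Its predecessors are $(x\pm1,n-1)$. Let $G(x,n)$ be the first time at which $h(x,\cdot)\ge n$. The process can be constructed from independent mean-one exponential weights $w_{x,n}$, independent of the initial state, by requiring
\[
\int_{\max G(x\pm1,n-1)}^{G(x,n)}\big(1+gE^0_x(t)\big)dt=w_{x,n}\qquad\text{for }n>h(x,0).
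\]
The same weights and initial state with $g=0$ define a stationary TASEP $h^0$, with passage times $G^0$.

Consider directed paths $\pi$ of cells that start just above the initial interface and end at $(x,n)$. Let $w(\pi)$ be the total weight of such a path. Traverse its cells in order, using up each weight at the rate $1+gE^0_{\pi(t)}(t)$, where $\pi(t)$ is the position of the current cell. The traversal time $t(\pi)$ satisfies
\begin{equation}\label{eq:trav}
t(\pi)+g\int_0^{t(\pi)}E^0_{\pi(t)}(t)\,dt=w(\pi).
\end{equation}
By induction on $n$, we have $G(x,n)=\max_\pi t(\pi)$ and $G^0(x,n)=\max_\pi w(\pi)$. It is thus enough to bound the integral in \eqref{eq:trav} along the two maximizing paths.

The last passage time across an $n_1\times n_2$ rectangle has the law of the largest eigenvalue of a complex Wishart matrix \cite{Joh}. By the tail bounds for this eigenvalue \cite{HT,LR}, for $n_1,n_2=O(T)$ it exceeds $(\sqrt{n_1}+\sqrt{n_2})^2$ by $\lesssim D$. For a square, it falls below this value by $\lesssim D$. Also $|h(x,0)|\lesssim D$, since $h(\cdot,0)$ is a simple random walk. Hence, with errors $\lesssim D$:
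\begin{enumerate}[(1)]
\item a path that climbs $m$ levels and has horizontal displacement $d$ has weight at most $2m-d^2/(2m+4)$;
\item $G^0(x,n)\ge2n$.
\end{enumerate}

By Lemma~\ref{lem:field} and \eqref{eq:trav}, the weight and the traversal time of any initial piece of a path differ by $\lesssim T/\ell\le D$. By (2), both maximizing paths therefore have weight at least $2n$, up to an error $\lesssim D$. Take any piece of one of them that climbs $m$ levels. Applying (1) to the parts before and after it, we see that its weight is at least $2m$, up to an error $\lesssim D$. Applying (1) to the piece itself, we see that its weight is within $\lesssim D$ of $2m$ and that its displacement satisfies $d^2\lesssim(m+2)D$. Since $\Delta\ge D$, it follows that
\[
|\pi(t)-\pi(t')|\lesssim(\Delta D)^{1/2}\qquad\text{for }|t-t'|\le\Delta .
\]

Cut the time interval into $O(T/\Delta)$ blocks of length $\Delta$. In each block, replace $\pi(t)$ by its initial value and apply Lemma~\ref{lem:field}. For $\ell\ge L^{0.97}$ we obtain
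\[
|G(x,n)-G^0(x,n)|\lesssim\frac T\Delta\Big[(\Delta/\ell)^{1/2}+\Delta^2\ell^{-5/2}+\Delta(\Delta D)^{1/2}\ell^{-2}\Big]\le CL^{0.475}.
\]
Thus, with probability tending to one,
\[
h^0(x,t-L^{0.48})\le h(x,t)\le h^0(x,t+L^{0.48}).
\]
The same inequalities hold for $h^0(x,t)$. Since $h^0$ grows at mean rate $1/2$, the difference of the two outer terms has expectation $L^{0.48}$. Markov's inequality completes the proof. \qed

\section{Weak asymmetry}\label{sec:weak}

We prove Theorem~\ref{thm:weak}. The Burgers term is treated by the method of Gon\c calves and Jara \cite{GJ}. The coupling term is handled by Corollary~\ref{cor:avg}. On the line, the estimates for compactly supported test functions extend to Schwartz functions by a partition of unity.

\subsection{Limit points}

Integrate \eqref{eq:dec} over $[0,\tau L^2]$. The martingales have jumps $O(L^{-3/2})$. By the law of large numbers under $\mu$, their brackets converge to $2\tau\|F'\|_{L^2}^2$. Different lanes never jump together. So the three martingale fields converge to independent Brownian motions. After summation by parts, the term $\cD$ becomes $\int_0^\tau u^{j,L}_\sigma(F'')d\sigma+o(1)$.

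The terms $\cN,B,\cC$ have prefactors $O(L^{-3/2})$. By Lemma~\ref{lem:KV} and \eqref{eq:apriori}, their increments between the times $\tau$ and $\tau'$ have second moment at most $C|\tau-\tau'|^{3/2}$. The criteria of Kolmogorov and Mitoma give tightness in the Skorokhod space of distribution-valued paths, with continuous limit points. The limits of these three terms have zero quadratic variation. The term $\cC$ tends to zero, by the last bound in \eqref{eq:apriori}.

To identify the limit of $\cN$ in lane $0$, we omit the lane index. Let $m=\lfloor\delta L\rfloor$, and let $Q_y$ be the average of $s_zs_{z'}$ over $y<z<z'\le y+m$. We have
\[
s_ys_{y+1}-s_zs_{z'}=s_y(s_{y+1}-s_{z'})+s_{z'}(s_y-s_z).
\]
Telescoping the two differences puts $\sum_yf_y(s_ys_{y+1}-Q_y)$ in the form of Lemma~\ref{lem:static}(a), with $O(L)$ bonds. The coefficient of each bond is a linear combination of $O(m)$ spins outside that bond, with bounded weights. Hence
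\[
\Big\|\cN-L^{-1/2}\sum_yf_yQ_y\Big\|_T^2\le Cm .
\]
By Lemma~\ref{lem:KV}, replacing $s_ys_{y+1}$ by $Q_y$ causes an error with second moment at most $C\delta\tau$. Now $Q_y=(m\bar s_y^2-1)/(m-1)$, where $\bar s_y$ is the average spin in $(y,y+m]$, and $\sum_yf_y=0$. Letting $L\to\infty$ and then $\delta\to0$, we find that the term $\cN$ converges to $-\frac\lambda2\mathcal A_\tau(F)$.

By Corollary~\ref{cor:avg}, the term $B$ tends to zero on the line. On the ring, for the $k$th Fourier mode, it converges to $-i\pi k\gamma\int_0^\tau R^j_kd\sigma$. This proves \eqref{eq:res}.

On the line, and on the ring with irrational $\omega$, the coupling term has disappeared. By Lemma~\ref{lem:inv}, the time-reversed process has the same decomposition with the signs of $\cN$ and $B$ reversed. So every limit point of $u^{0,L}$ is a stationary energy solution of \eqref{eq:SBE}. Uniqueness \cite{GP} proves part (a).

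\subsection{Completion of the proof of Theorem~\ref{thm:weak}}

Let $\omega=a/b$ and $k=a+b$. Consider a limit point, and denote its Fourier coefficients again by $\phi^j_m$. Set $\rho=R^0_k=\phi^1_a\phi^2_b$, so that $\E|\rho_\tau|^2=1$. By \eqref{eq:res},
\[
N_\tau:=\phi^0_k(\tau)-\phi^0_k(0)+4\pi^2k^2\int_0^\tau\phi^0_k\,d\sigma+\tfrac\lambda2\mathcal A_\tau(e^{-2\pi ikx})=M_\tau-i\pi k\gamma\int_0^\tau\rho_\sigma d\sigma ,
\]
where $M$ is a Brownian motion in the filtration of the triple, driven by $\xi^0$. The process $N$ is adapted to the smaller filtration $\cG_\tau$ generated by $u^0$.

If $u^0$ solved \eqref{eq:SBE}, then $N$ would be a $\cG_\tau$-martingale. This would give $\E[\rho_\tau|\cG_\tau]=0$, and hence $\E[\rho_\tau\overline{N_\tau}]=0$, for almost every $\tau$.

On the other hand, \eqref{eq:res} and It\^o's formula show that $d\rho=\eta\,d\tau+dM'$. Here $\eta$ is a polynomial in finitely many modes, so it is bounded in $L^2$. The martingale $M'$ is driven by $\xi^1$ and $\xi^2$, so it has zero bracket with $M$. Since $\E|N_\sigma|^2=O(\sigma)$,
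\[
\E[\rho_\tau\overline{N_\tau}]=i\pi k\gamma\int_0^\tau\E|\rho_\sigma|^2d\sigma+\int_0^\tau\E[\eta_\sigma\overline{N_\sigma}]d\sigma=i\pi k\gamma\tau+O(\tau^{3/2}).
\]
This is non-zero for small $\tau>0$, which is a contradiction. \qed

\section{Anharmonic chains}\label{sec:chain}

We prove Theorem~\ref{thm:chain}. Set
\[
\Gamma(\tau)=\E[Z^+(\tau)Z^-(0)Z^0(0)].
\]
The phases $e^{\pm2\pi ict/L}$ in $Z^+$ and $Z^-$ cancel each other. This is the resonance, and it gives
\begin{equation}\label{eq:statio}
\E[Z^+(\sigma+\tau)Z^-(\sigma)Z^0(\sigma)]=\Gamma(\tau)\qquad\text{for all }\sigma .
\end{equation}
At a fixed time the sites are independent. Hence all moments of the modes are bounded uniformly in $L$, and $\Gamma(0)=O(L^{-1/2})$.

\subsection{The derivative at time zero}

\begin{lem}\label{lem:G}
We have $\Gamma'(0)=-2\pi iG+O(L^{-1})$, where $G$ is a non-zero multiple of $\partial c^2/\partial\beta$ at constant pressure.
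\end{lem}

\begin{proof}
The fields $(r_y,p_y,e_y)$ have the currents $(-p_y,\,-V'(r_{y-1}),\,-p_yV'(r_{y-1}))$. Thus $\dot\psi^+_y=\mathcal J_y-\mathcal J_{y+1}$, where $\mathcal J_y$ is the corresponding linear combination. Differentiating $Z^+$ and using the independence of the sites, we obtain the stated expansion with $G$ equal to the sum of third cumulants
\[
G=\sum_{y,y'}\langle\mathcal J_0-c\psi^+_0\,;\,\psi^-_y\,;\,\psi^0_{y'}\rangle .
\]
This is the mixed second derivative of the mean of $\mathcal J_0-c\psi^+_0$ under exponential tilts of the Gibbs measure by $\sum\psi^-_y$ and $\sum\psi^0_y$.

Regard this mean as a function of the mean fields $(r,p,e)$. Its gradient vanishes at the reference state, because $\psi^+$ is the normal mode with speed $c$. Hence $G$ is the Hessian of the mean current of $\psi^+$, evaluated on the vectors $d^-$ and $d^0$ along which the two tilts move the mean fields.

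Tilting by $e+Pr$ changes $\beta$ at constant $P$. So $d^0$ is the direction of changing temperature, and $\delta p=\delta P=0$ along it. By orthogonality, $\psi^0$ and $\psi^+$ do not change along $d^-$. The first condition gives $\delta e=-P\delta r$, and hence $\delta P=-c^2\delta r$. The second gives $\delta P=-c\,\delta p$. Since $d^-\neq0$, its $(r,e)$ component is a non-zero multiple of $(1,-P)$.

The mean currents of $(r,p,e)$ are $(-p,P,pP)$, with $P$ evaluated at $(r,e-p^2/2)$. Since $\delta p=\delta P=0$ along $d^0$, neither $pP$ nor $p^2/2$ contributes to the Hessian. Thus $G$ is a non-zero multiple of
\[
\operatorname{Hess}P\big(d^0,(1,-P)\big)=d^0\cdot\nabla(\partial_rP-P\partial_eP)=-d^0\cdot\nabla c^2 ,
\]
where we used $d^0\cdot\nabla P=0$ once more.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{thm:chain}}

Assume (i), and set $\Xi=Z^-Z^0$. By H\"older's inequality and the uniform moment bounds,
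\[
\|\Xi(\tau)-\Xi(0)\|_{L^2}\le C_\epsilon\tau^{\alpha-\epsilon}\qquad\text{for every }\epsilon>0 .
\]
Choose $\epsilon$ so that $\delta=2\alpha-\epsilon-1>0$. By \eqref{eq:statio},
\[
|\Gamma(2\tau)-2\Gamma(\tau)+\Gamma(0)|=\Big|\E\big[(Z^+(2\tau)-Z^+(\tau))(\Xi(\tau)-\Xi(0))\big]\Big|\le C\tau^{1+\delta}.
\]
As in the construction of the Young integral, we sum this bound over dyadic scales. The difference quotients $(\Gamma(\tau)-\Gamma(0))/\tau$ at $\tau$ and at $\tau/2$ differ by at most $C\tau^\delta$. For fixed $L$, they converge to $\Gamma'(0)$ as $\tau\to0$. Therefore
\[
|\Gamma(\tau)-\Gamma(0)-\tau\Gamma'(0)|\le C\tau^{1+\delta}
\]
uniformly in $L$. Together with Lemma~\ref{lem:G}, this proves \eqref{eq:three}.

Fix $\tau>0$ so small that $\liminf_L|\Gamma(\tau)|>0$, and suppose that (ii) and (iii) also hold. By (ii), we may replace $Z^0(\sigma)$ by $Z^0(0)$ in \eqref{eq:statio}, with an error $o(1)$. Average over $\sigma=1,\dots,n$ and apply the Cauchy--Schwarz inequality:
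\[
|\Gamma(\tau)|^2\le\E\Big|\frac1n\sum_{\sigma=1}^nZ^+(\sigma+\tau)Z^-(\sigma)\Big|^2+o(1).
\]
By (iii) and the moment bounds, the right side converges to $n^{-2}\sum_{\sigma,\sigma'}c_+(\sigma-\sigma')c_-(\sigma-\sigma')$, where $c_\pm$ are the covariances of the two independent limits. This tends to zero as $n\to\infty$, which contradicts the choice of $\tau$. \qed

\end{document}
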